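\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.28in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Linear repetitivity by volumes]{A short proof of the characterization of linearly repetitive cubical cut and project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes, Koivusalo, and Walton showed that a cut and project set with a cubical window is linearly repetitive exactly when its defining linear forms satisfy a rank condition and a Diophantine condition. Their proof, like its later extensions to polytopal windows, depends on splitting the lattice into factors. We give a short, self-contained proof which needs no such splitting. The two conditions together amount to one lower bound for the volume of a box, and this bound is equivalent to linear repetitivity, by a covering argument in one direction and a packing argument in the other. The equivalence with positivity of weights follows from the same bound.
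\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a Delone set in a $d$-dimensional Euclidean space. The {\bf $r$-patch} at $y\in Y$ is the part of $Y-y$ lying within distance $r$ of the origin. One calls $Y$ {\bf linearly repetitive (LR)} when, for some $C>0$ and all $r\ge1$, each $r$-patch of $Y$ can be found at a point of each ball of radius $Cr$. Lagarias and Pleasants \cite{LP} proposed such sets as models of perfectly ordered quasicrystals, and Damanik and Lenz \cite{DL} proved that they obey a uniform subadditive ergodic theorem.

Problem 8.3 of \cite{LP} asks which cut and project sets are LR. For Sturmian sequences the answer goes back to Morse and Hedlund \cite{MH}: the slope has to be badly approximable. For cubical windows, in every dimension and codimension, it is given by the following theorem of Haynes, Koivusalo, and Walton \cite[Theorem 1.1]{HKW}. The terminology is recalled at the end of this section.

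\begin{theorem}\label{thm.LR}
Let $Y$ be a $k$ to $d$ cubical cut and project set with defining forms $L_1,\ldots,L_{k-d}$, and let $S_i=\{n\in\Z^d:L_i(n)\in\Z\}$. Then $Y$ is LR if and only if both of the following hold:
\begin{itemize}
\item[(LR1)] $\rk(S_1)+\cdots+\rk(S_{k-d})=d(k-d-1)$.
\item[(LR2)] All of the forms $L_i$ are relatively badly approximable.
\end{itemize}
\end{theorem}

The proof in \cite{HKW} first obtains (LR1) from the growth of the patch complexity. It then uses the ranks of the intersections of the $S_i$ to construct a finite index subgroup $\Lambda_1\oplus\cdots\oplus\Lambda_{k-d}$ of $\Z^d$ on which the forms decouple. The shape of the patches is adapted to this splitting, orbits are compared with product sets by means of coset representatives, and a transference theorem is applied to each factor. A further argument gives the necessity of (LR2). Koivusalo and Walton \cite{KW}, and then Walton \cite{W}, extended the theorem to much more general polytopal windows. They also begin with minimal complexity and deduce from it a splitting of the lattice, on whose factors their Diophantine conditions are imposed.

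Our purpose is to prove Theorem \ref{thm.LR} without the complexity function and without the splitting. Patches of size $r$ correspond to boxes in the window. Let $v(r)$ be $r^d$ times the volume of the smallest of these boxes. We show that each side of the theorem is equivalent to the condition
\begin{equation}\tag{V}
\inf_{r\ge1}v(r)>0.
\end{equation}
There are two observations behind this. The first is that $v(r)$ is a product of factors which never exceed $1$, one factor for (LR1) and one for each form in (LR2). The second is that $v(r)$ is also the volume of a parallelotope in $\R^k$ whose integer translates are disjoint. Under (V) a bounded dilate of this parallelotope must cover $\R^k/\Z^k$, and this deals with all of the forms at once.

Condition (V) also leads directly to \cite[Theorem 1.4]{HKW}. That result concerns the condition (PQ) which Besbes, Boshernitzan, and Lenz \cite{BBL} used to characterize the validity of a subadditive ergodic theorem.

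\begin{theorem}\label{thm.PQ}
For cubical cut and project sets, LR and (PQ) are equivalent.
\end{theorem}

Our proof of Theorem \ref{thm.LR} quotes no outside result, but several of its ingredients are not new. The correspondence between patches and regions of the window (Lemma \ref{lem.Patches}) is standard, see \cite{BV,J,HKSW}. Denominators are cleared in Lemma \ref{lem.Gaps} just as in \cite[Lemma 2.2]{HKW}. Regions of small volume are used as an obstruction in \cite[Section 5]{HKW} and in \cite{KW}. Lemma \ref{lem.Cover} is a slightly weakened form of Hlawka's transference theorem \cite{H} (see \cite[Chapter V, Theorem V]{C}), which was applied to rescaled boxes, for a single linear form, in \cite[Section 2.2]{HKW2}. We prove it by the familiar argument which bounds a diameter by placing disjoint balls along a path. Our contribution is the reduction to (V), which makes the structure theory unnecessary.

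We now fix the setting, which is that of \cite{HKW}. Put $c=k-d$, let $L=(L_1,\ldots,L_c):\R^d\to\R^c$ be linear, and define the {\bf physical space} and the {\bf strip} by
\[E=\{(x,L(x)):x\in\R^d\},\qquad \mc{S}=\{(x,z)\in\R^d\times\R^c:z-L(x)\in[0,1)^c\}.\]
Let $\pi$ be a linear projection of $\R^k$ onto $E$ which is injective on $\Z^k$, and let $s\in\R^k$. The set
\[Y=\pi(\mc{S}\cap(\Z^k+s))\]
is a {\bf $k$ to $d$ cubical cut and project set} provided that it is {\bf regular} ($\Z^k+s$ misses the boundary of $\mc S$), {\bf totally irrational} ($E+\Z^k$ is dense in $\R^k$), and {\bf aperiodic} (no nonzero translation preserves $Y$).

Write $m_i=d-\rk(S_i)$. The form $L_i$ is {\bf relatively badly approximable} if $m_i>0$ and, for some $\eta>0$ and some subgroup $\Lambda\leqslant\Z^d$ of rank $m_i$ with $\Lambda\cap S_i=\{0\}$,
\begin{equation}\label{eqn.RelBad}
\|L_i(\lambda)\|\ge\eta|\lambda|^{-m_i}\quad\text{for all}\quad\lambda\in\Lambda\setminus\{0\}.
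\end{equation}
Here $\|\cdot\|$ is the distance to the nearest integer and $|\cdot|$ is the sup norm.

\section{Definitions and preliminary results}

\subsection{Summary of notation}
The integer part $\lfloor x\rfloor$ and fractional part $\{x\}$ of a vector are taken coordinatewise. From now on $r$ and $R$ are positive integers, which is no restriction in the definition of LR, and
\[B_r=\{h\in\Z^d:|h|\le r\}.\]
Constants implied by $\ll$, $\gg$, and $O(\cdot)$ depend only on the data defining $Y$. Note that (LR1) is the equation $m_1+\cdots+m_c=d$.

The continuous surjection $(x,z)\mapsto z-L(x)$ takes $E+\Z^k$ to $L(\Z^d)+\Z^c$. By total irrationality, therefore, $L(\Z^d)$ is dense modulo $\Z^c$. In particular each $\Z^d/S_i$ is infinite, so that $m_i\ge1$.

If $h$ lies in every $S_i$ then $(h,L(h))$ lies in $E\cap\Z^k$, and translation by this vector preserves $Y$. Aperiodicity forces $h=0$. Thus $\Z^d$ embeds in $\bigoplus_i\Z^d/S_i$, and we have
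\begin{equation}\label{eqn.Aper}
S_1\cap\cdots\cap S_c=\{0\}\quad\text{and}\quad m_1+\cdots+m_c\ge d.
\end{equation}

\subsection{Results from Diophantine approximation}
Removing the points $\{L_i(h)\}$, $h\in B_r$, from $(0,1)$ leaves finitely many open intervals. Let $\delta_i(r)$ be the length of the shortest one. Clearly
\begin{equation}\label{eqn.Sep}
\|L_i(h)\|\ge\delta_i(r)\quad\text{for all}\quad h\in B_r\setminus S_i.
\end{equation}
An {\bf $r$-box} is a product of $c$ such intervals, one for each $i$. The function in condition (V) is
\[v(r)=r^d\,\delta_1(r)\cdots\delta_c(r).\]

\begin{lemma}\label{lem.Gaps}
For all $i$ and $r$ we have $r^{m_i}\delta_i(r)<1$. Moreover, $L_i$ is relatively badly approximable if and only if $\inf_r r^{m_i}\delta_i(r)>0$.
\end{lemma}

\begin{proof}
Choose $m_i$ standard basis vectors which are linearly independent modulo the rational span of $S_i$, and let $\Lambda_0$ be the group they generate. Then $\Lambda_0\cap S_i=\{0\}$, so $L_i$ takes $(2r+1)^{m_i}$ distinct values modulo $1$ on $\Lambda_0\cap B_r$. This proves the first claim. If the infimum is positive then \eqref{eqn.Sep}, with $r=|\lambda|$, gives \eqref{eqn.RelBad} for $\Lambda=\Lambda_0$.

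Conversely, let $\Lambda$ be as in \eqref{eqn.RelBad}, and let $q$ be the index of $\Lambda\oplus S_i$ in $\Z^d$. For $h\in\Z^d\setminus S_i$ write $qh=\lambda+t$, with $\lambda\in\Lambda$ and $t\in S_i$. Since $\lambda$ depends linearly on $h$, we have $|\lambda|\ll|h|$. If $\lambda\ne0$ then
\[q\|L_i(h)\|\ge\|L_i(qh)\|=\|L_i(\lambda)\|\gg|h|^{-m_i}.\]
If $\lambda=0$ then $L_i(h)\in q^{-1}\Z\setminus\Z$, so $\|L_i(h)\|\ge1/q$. In both cases $\|L_i(h)\|\gg|h|^{-m_i}$. Subtracting the endpoints of a shortest interval shows that $\delta_i(r)=\{L_i(h)\}$ for some $h\in B_{2r}\setminus S_i$, and hence $\delta_i(r)\gg r^{-m_i}$.
\end{proof}

The next lemma turns a packing into a covering.

\begin{lemma}\label{lem.Cover}
Let $N$ be a norm on $\R^k$ with $N(a)\ge1$ for all $a\in\Z^k\setminus\{0\}$, and let $D=\{x:N(x)<1/2\}$. Then for every $x\in\R^k$ there is an $a\in\Z^k$ with $N(a-x)<1/\vol(D)$.
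\end{lemma}

\begin{proof}
The function $f(t)=\min_{a\in\Z^k}N(a-t)$ is $\Z^k$-periodic and satisfies $|f(t)-f(t')|\le N(t-t')$. On the segment from $0$ to $x$, choose points $x_j$ with $f(x_j)=j$, for $j=0,1,\ldots,\lfloor f(x)\rfloor$. Each set $x_j+D$ maps injectively to $\R^k/\Z^k$, because any two of its points differ by a vector of norm less than $1$. The images are disjoint, because $|f-j|<1/2$ on $x_j+D$. Therefore $f(x)<\lfloor f(x)\rfloor+1\le1/\vol(D)$.
\end{proof}

\subsection{Patterns in cut and project sets}\label{sec.Patterns}
Write $s=(s',s'')\in\R^d\times\R^c$. For each $n\in\Z^d$ there is exactly one $p_n\in\Z^c$ with $(n,p_n)+s\in\mc{S}$, namely the one for which
\[w_n:=p_n+s''-L(n+s')\in[0,1)^c.\]
So $Y$ consists of the distinct points $y_n=\pi((n,p_n)+s)$, $n\in\Z^d$, and
\begin{equation}\label{eqn.Near}
y_n=(n+s',L(n+s'))+\pi(0,w_n)=(n,L(n))+O(1).
\end{equation}
Since $L(\Z^d)$ is dense modulo $\Z^c$, the points $w_n$ are dense in $[0,1)^c$. From their definition,
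\begin{equation}\label{eqn.Orbit}
w_{n+h}=\{w_n-L(h)\}\quad\text{and}\quad p_{n+h}-p_n=-\lfloor w_n-L(h)\rfloor.
\end{equation}

As in \cite{HKW}, it is convenient to replace the $r$-patch at $y_n$ by
\[P(n,r)=\{y_{n+h}-y_n:h\in B_r\}=(Y-y_n)\cap\pi(B_r\times\Z^c).\]
By \eqref{eqn.Near} there is a positive integer $\kappa$, independent of $n$ and $r$, such that $P(n,\kappa r)$ contains the $r$-patch at $y_n$, and the $\kappa r$-patch at $y_n$ contains $P(n,r)$. In each case the larger set determines the smaller one, by intersection with a set that does not depend on $n$. Hence the two kinds of patch define the same notion of LR.

\begin{lemma}\label{lem.Patches}
Each $w_n$ lies in an $r$-box, and $P(n,r)=P(n',r)$ if and only if $w_n$ and $w_{n'}$ lie in the same $r$-box. Consequently, $Y$ is LR if and only if there is a positive integer $C$ such that
\begin{equation}\label{eqn.Hit}
\{w_{n+h}:h\in B_{Cr}\}\ \text{meets every $r$-box, for all $n\in\Z^d$ and $r\ge1$.}
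\end{equation}
\end{lemma}

\begin{proof}
By regularity no coordinate of any $w_{n+h}$ is zero, so the $i$th coordinate of $w_n$ is never of the form $\{L_i(h)\}$. Thus $w_n$ lies in an $r$-box. By \eqref{eqn.Orbit} and the injectivity of $\pi$ on $\Z^k$, knowing $P(n,r)$ is the same as knowing $\lfloor w_n-L(h)\rfloor$ for each $h\in B_r$. The $i$th coordinate of this vector records precisely on which side of $\{L_i(h)\}$ the $i$th coordinate of $w_n$ lies. This proves the first statement. By density every $r$-box contains some $w_n$, so the second statement follows from the first and \eqref{eqn.Near}.
\end{proof}

\section{Proof of Theorem \ref{thm.LR}}\label{sec.Proof}

We show first that (V) is equivalent to (LR1) and (LR2) together. Write
\begin{equation}\label{eqn.Factor}
v(r)=r^{\,d-(m_1+\cdots+m_c)}\cdot\prod_{i=1}^c\big(r^{m_i}\delta_i(r)\big).
\end{equation}
By \eqref{eqn.Aper} and Lemma \ref{lem.Gaps}, all $c+1$ factors on the right lie in $(0,1]$. So $v(r)$ is bounded away from zero if and only if every factor is. For the first factor this is (LR1), and for the others it is (LR2), again by Lemma \ref{lem.Gaps}.

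Next suppose that $Y$ is LR, and let $U$ be an $r$-box of least volume. By \eqref{eqn.Orbit} and \eqref{eqn.Hit}, the finitely many closed sets $\overline{U}+L(h)$, $h\in B_{Cr}$, cover all of the points $w_n$ modulo $\Z^c$. These points are dense, so the sets cover $\R^c/\Z^c$. It follows that $(2Cr+1)^d\vol(U)\ge1$. Hence $v(r)\ge(2C+1)^{-d}$, which gives (V).

Finally suppose that (V) holds, and fix a positive integer $K$ with $v(r)\ge1/K$ for all $r$. Then every factor in \eqref{eqn.Factor} is at least $1/K$. Given $r$, put $R=2K^2r$. Since $m_i\ge1$, we have
\begin{equation}\label{eqn.Shrink}
K\delta_i(R)\le\frac{K}{R^{m_i}}\le\frac{1}{2Kr^{m_i}}\le\frac{\delta_i(r)}{2}.
\end{equation}
Define a norm on $\R^k=\R^d\times\R^c$ by
\[N(x,z)=\max\left\{\frac{|x|}{R},\ \frac{|z_1-L_1(x)|}{\delta_1(R)},\ \ldots,\ \frac{|z_c-L_c(x)|}{\delta_c(R)}\right\}.\]
If $(h,p)\in\Z^k$ has $N(h,p)<1$, then $h$ lies in every $S_i$ by \eqref{eqn.Sep}. So $h=0$ by \eqref{eqn.Aper}, and then $p=0$ because $|p_i|<\delta_i(R)<1$. The shear $(x,z)\mapsto(x,z-L(x))$ preserves volume, so the set $\{N<1/2\}$ has volume $v(R)\ge1/K$.

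Now let $n\in\Z^d$, and let $U$ be any $r$-box, with center $u$. Lemma \ref{lem.Cover}, applied to the point $(0,u-w_n)$, provides $(h,p)\in\Z^k$ with
\[|h|<KR\quad\text{and}\quad\big|(w_n-L(h)+p-u)_i\big|<K\delta_i(R)\quad\text{for }1\le i\le c.\]
The $i$th side of $U$ has length at least $\delta_i(r)$, so \eqref{eqn.Shrink} shows that $w_n-L(h)+p\in U$. By \eqref{eqn.Orbit} this point is $w_{n+h}$. Thus \eqref{eqn.Hit} holds with $C=2K^3$, and $Y$ is LR. \qed

\section{Proof of Theorem \ref{thm.PQ}}

For an $r$-patch $P$ of $Y$ and a cube $T\subseteq E$, let $\#'_PT$ be the largest number of disjoint balls of radius $r$ in $T$ whose centers are points of $Y$ with $r$-patch $P$. {\bf Condition (PQ)} asks that
\[\liminf_{\vol(T)\to\infty}\frac{\#'_PT}{\vol(T)}\gg r^{-d},\]
uniformly in $r$ and $P$. If $Y$ is LR then every cube whose side is a suitable constant multiple of $r$ contains such a ball, and (PQ) follows by packing $T$ with these cubes.

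Conversely, assume (PQ). Let $U$ be an $r$-box of least volume, choose $n_0$ with $w_{n_0}\in U$, and let $P$ be the $\kappa r$-patch at $y_{n_0}$. By Section \ref{sec.Patterns}, $P$ occurs only at points $y_n$ with $w_n\in U$. Applying (PQ) to large cubes centered at the origin, and using \eqref{eqn.Near}, we obtain
\[\liminf_{R\to\infty}\frac{\#\{n\in B_R:w_n\in U\}}{\#B_R}\gg r^{-d}.\]
Since $L(\Z^d)$ is dense modulo $\Z^c$, each nontrivial character of $\R^c/\Z^c$ pulls back under $L$ to a nontrivial character of $\Z^d$, whose averages over $B_R$ tend to zero. By Weyl's criterion the points $w_n$ are therefore equidistributed, and the left hand side above equals $\vol(U)$. This proves (V), and so $Y$ is LR by Section \ref{sec.Proof}. \qed

\end{document}
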